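\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Rank}{Rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}

\title[A short proof of the rank inequality for symmetric matrices]{A short proof of the large deviation inequality for the rank of a random symmetric matrix}
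\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an $n\times n$ symmetric matrix $A$ whose entries on and above the diagonal are independent copies of a non-constant random variable. We give a short, self-contained proof that
$$
\PP(\Rank A\leq n-k)\leq e^{-ckn}\quad\text{for all }1\leq k\leq n.
$$
This inequality is due to Han for subgaussian entries and $k=O(\sqrt n)$, and to Liang, Yu and Yu in general. The case $k=1$ contains the singularity theorem of Campos, Jenssen, Michelen and Sahasrabudhe. The main new step is to let the entries of an auxiliary matrix perform independent random walks: one integration by parts on a torus then gives a differential inequality for its corank.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the rank of an $n\times n$ real symmetric random matrix $A=(a_{ij})$ with independent entries above the diagonal. The two basic examples are the matrix in which $(a_{ij})_{i\leq j}$ are independent copies of a random variable $\zeta$, and the adjacency matrix of the Erd\H{o}s--R\'enyi graph $G(n,p)$ with $p\in(0,1)$ fixed.

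For Bernoulli entries, Costello, Tao and Vu \cite{CTV} showed that $A$ is invertible with probability tending to one. After a long series of improvements, Campos, Jenssen, Michelen and Sahasrabudhe obtained the bound $\PP(\det A=0)\leq e^{-cn}$, first for uniform signs \cite{CJMS} and then for subgaussian $\zeta$ \cite{CJMSleast}. See \cite{OpenAI} for recent work on the sharp rate for signs.

For corank $k$ the natural bound is $e^{-ckn}$, which for discrete entries is the cost of $k$ repeated rows. When all $n^2$ entries are independent, this bound goes back to Kahn, Koml\'os and Szemer\'edi \cite{KKS} for signs and $k=1$. Rudelson \cite{Rudelson} proved it for subgaussian entries and $k\leq c\sqrt n$, Hunter, Kwan, Sauermann and Sawhney \cite{HKSS} for signs and all $k$, and Polavarapu \cite{Polavarapu} for all $k$ and all entries whose atoms are bounded away from one.

In the symmetric case, Han \cite[Theorem 1.1]{Han} proved the bound for $1\leq k\leq c\sqrt n$ and subgaussian $\zeta$ of mean zero and variance one. The proof uses nets, no-gaps delocalization and conditioned inverse Littlewood--Offord theorems. Liang, Yu and Yu \cite{LYY} then found a much shorter argument, valid for all $k$, which deduces the symmetric case from the theorem of \cite{Polavarapu}. That theorem has two further inputs. For large $k$ it uses a doubling inequality on the torus, derived in \cite{HKSS} from the inequalities of Raikov and Brunn--Minkowski. For bounded $k$ it uses a theorem of Hunter, Kwan and Sauermann \cite{HKS}.

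We give a complete proof of the following statement which relies on none of these results.

\begin{theorem}\label{thm:main}
Let $\zeta$ be a real random variable that is not almost surely constant. Let $A$ be an $n\times n$ symmetric matrix such that $(a_{ij})_{1\leq i\leq j\leq n}$ are independent copies of $\zeta$. There is $c>0$, depending only on $\zeta$, such that
\begin{equation}\label{eq:main}
\PP(\Rank A\leq n-k)\leq e^{-ckn}\quad\text{for all }1\leq k\leq n.
\end{equation}
\end{theorem}

A random variable of variance one is not constant, so this contains \cite[Theorem 1.1]{Han}. The entries need not have the same law, and the next version also covers $G(n,p)$.

\begin{theorem}\label{thm:general}
For each $\beta\in(0,1)$ there are $c>0$ and $n_0$ with the following property. Let $A$ be a real symmetric random matrix of size $n\geq n_0$. Suppose that the entries $(a_{ij})_{i<j}$ are independent, that they are jointly independent of the diagonal, and that $\PP(a_{ij}=x)\leq\beta$ for all $i<j$ and $x\in\R$. Then \eqref{eq:main} holds.
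\end{theorem}

\begin{remark}
Theorem \ref{thm:general} is equivalent to \cite[Theorem 1.1]{LYY}. Our contribution is a simpler proof, and we claim no novelty for either statement.
\end{remark}

\subsection{Main ideas of the proof}

The first step treats a square matrix with independent entries. The usual method \cite{KKS,TV,HKSS,Polavarapu}, which builds on Hal\'asz \cite{Halasz}, shows that a row is more likely to lie in a given subspace once it is made lazier. This gain is obtained from sumset estimates for Fourier level sets, and it is exploited by exchanging rows for lazy ones.

We instead take the entries to be continuous-time random walks, and differentiate in time. An integration by parts shows that the probability of lying in a subspace of codimension $k$ decays at rate at least $k/2$ (Lemma \ref{lem:walk}). Every row that lies in the span of the other rows contributes this rate. There are usually linearly many such rows in a singular matrix, so the $k$-th binomial moment of the corank decays at a rate of order $kn$. This proves the bound we need for all $k\geq1$ at once. The idea of collecting a gain from each row in turn is in the spirit of \cite{KKS,HKS}; to our knowledge, the differential inequality and its proof are new.

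The second step passes to symmetric matrices, and its outline is that of Liang, Yu and Yu \cite{LYY}. As in \cite[Section 6]{Han}, a large corank forces several independent vectors into the column space of a principal submatrix $B$. This is unlikely unless the column space is \emph{thick}, meaning that it contains such a vector with probability at least $e^{-\varepsilon n}$. To exclude thick spaces, one fixes a few columns of $B$ and compares the rest of $B$ with a zeroed-out matrix $\left[\begin{smallmatrix}0&H\\H^T&0\end{smallmatrix}\right]$ of the kind used in \cite{CJMS}. The corank of $H$ then controls the number of candidate spaces. This observation, and the device of appending a row to handle corank one, are from \cite{LYY}.

We simplify the implementation of this step. In \cite{LYY} the candidate spaces carry weights, defined by sampling vectors conditioned to lie in them. Here an extremal choice (Lemma \ref{lem:robust}) produces a finite family of candidates, to which a plain union bound applies. A single proposition then serves for every corank.

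Section \ref{sec:prep} collects the elementary tools. The two steps above are carried out in Sections \ref{sec:walks} and \ref{sec:thick}, and the theorems are deduced in Section \ref{sec:rank}. Lemma \ref{lem:walk} is proved in Section \ref{sec:technical}.

\subsection{A list of notations}

We write $[n]=\{1,\dots,n\}$. For a matrix $M$, the column space is $\Col M$, and $M_{I\times J}$ is the submatrix with rows in $I$ and columns in $J$. The corank of a square matrix is the dimension of its kernel, and the empty matrix counts as invertible. We regard $\R^I$ as the space of vectors supported on $I$. Subspaces are linear unless they are called affine.

For $0<\eta\leq1$ put $h(\eta)=\eta\log(e/\eta)$, which tends to $0$ with $\eta$. The number of subsets of $[n]$ of size at most $\eta n$ is at most $\eta^{-\eta n}(1+\eta)^n\leq e^{h(\eta)n}$.

We fix $\beta\in(0,1)$ and set
$$
\alpha=(1-\beta^2)/16.
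$$
All constants, and the meaning of ``sufficiently large'', depend only on $\beta$.

\section{Technical preparations}\label{sec:prep}

We first reduce to entries with two values, by the Bernoulli decomposition of \cite{AGKW} in the form used in \cite{Polavarapu}.

\begin{definition}
A \emph{two-point variable} has the form $x+sb$, where $x\in\R$ and $s\neq0$ are deterministic and $b\in\{0,1\}$ is random with variance at least $4\alpha$. We write $B\in\Sym_n$ if $B$ is an $n\times n$ symmetric matrix with deterministic diagonal whose entries above the diagonal are independent two-point variables $x_{ij}+s_{ij}b_{ij}$. We set $s_{ji}=s_{ij}$ and $b_{ji}=b_{ij}$.
\end{definition}

\begin{fact}\label{fact:twopoint}
It suffices to prove Theorem \ref{thm:general} for $A\in\Sym_n$.
\end{fact}

\begin{proof}
Let $a$ be an entry above the diagonal, and let $z$ be the least number with $q:=\PP(a\leq z)\geq(1-\beta)/2$. The atom bound gives $q\leq(1+\beta)/2$, so $q(1-q)\geq4\alpha$. Take independent $x,x',b$, where $x$ has the law of $a$ given $a>z$, $x'$ has the law of $a$ given $a\leq z$, and $b\sim\operatorname{Ber}(q)$. Then $x+(x'-x)b$ has the law of $a$, and $x'\neq x$. Generate each entry above the diagonal independently in this way, and condition on the diagonal and on all the variables $x,x'$.
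\end{proof}

The next lemma is standard linear algebra, and is used for the same purpose in \cite{LYY}.

\begin{lemma}\label{lem:minor}
Let $B$ be a real symmetric matrix.
\begin{enumerate}
\item If the columns indexed by $S$ form a basis of $\Col B$, then $B_{S\times S}$ is invertible.
\item If the columns indexed by $I$ are linearly independent, then $B_{S\times S}$ is invertible for some $S\supset I$ with $|S|\leq2|I|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By symmetry, the rows indexed by $S$ form a matrix of rank $|S|$. Each column of this matrix is a combination of the columns of $B_{S\times S}$.

(2) Choose $I'$ such that $B_{I'\times I}$ is square and invertible, and let $K=I\cup I'$. The columns of $B_{K\times K}$ indexed by $I$ are independent. Extend them to a column basis of $B_{K\times K}$ and apply (1) to that matrix.
\end{proof}

\subsection{Anticoncentration on subspaces}

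For $t\geq0$, let $\xi(t)$ denote a vector or an array with independent coordinates, each the difference of two independent Poisson variables of mean $t/2$. Thus each coordinate is a continuous-time simple random walk on $\Z$ at time $t$, and has characteristic function $e^{-t(1-\cos\theta)}$. The following lemma is the only analytic input of the paper.

\begin{lemma}\label{lem:walk}
Let $V\subset\R^N$ be a subspace of codimension $k$, and put $p_V(t)=\PP(\xi(t)\in V)$.
\begin{enumerate}
\item For $0\leq t\leq\frac12$ we have $p_V'(t)\leq-\frac k2\,p_V(t)$.
\item If $b\in\{0,1\}^N$ has independent coordinates of variance at least $4\alpha$, then $\PP(b\in y+V)\leq p_V(4\alpha)$ for every $y\in\R^N$.
\end{enumerate}
\end{lemma}

The proof is in Section \ref{sec:technical}. Part (1) gives $p_V(t)\leq e^{-kt/2}$ for $t\leq\frac12$. Rescaling the coordinates by nonzero factors preserves codimension, so we recover a form of Odlyzko's bound \cite{Odlyzko}.

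\begin{corollary}\label{cor:odlyzko}
The estimate $\PP(X\in V)\leq e^{-\alpha\codim V}$ holds in both of the following cases:
\begin{enumerate}
\item $X$ has independent two-point coordinates and $V$ is an affine subspace;
\item $X=(s_i\xi_i(t))_i$ with all $s_i\neq0$ and $2\alpha\leq t\leq4\alpha$, and $V$ is a subspace.
\end{enumerate}
\end{corollary}

\section{The corank of a matrix of random walks}\label{sec:walks}

Fix nonzero real numbers $(s_{ij})_{i,j\in[m]}$, and let $H(t)=(s_{ij}\xi_{ij}(t))$ be the resulting $m\times m$ matrix with independent entries. The goal of this section is the following estimate, which is uniform in the $s_{ij}$.

\begin{proposition}\label{prop:iid}
There is $c_1\in(0,\alpha)$ such that, for sufficiently large $m$ and all $1\leq k\leq m$,
$$
\PP(\corank H(4\alpha)\geq k)\leq e^{-c_1km}.
$$
\end{proposition}

Fix $k$. Write $\kappa=\corank H(t)$, let $R\subset[m]$ index the rows of $H(t)$ that lie in the span of the other rows, and put
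$$
f(t)=\E\binom{\kappa}{k}.
$$

\begin{lemma}\label{lem:ode}
For $0<t\leq\frac12$ we have $f'(t)\leq-\frac k2\,\E\bigl[|R|\binom\kappa k\bigr]$.
\end{lemma}

\begin{proof}
Give row $i$ its own time $t_i$. By the formula for Poisson probabilities, $\E\binom\kappa k$ equals $e^{-m(t_1+\dots+t_m)}$ times a power series in $t_1,\dots,t_m$ that converges everywhere. We may therefore differentiate term by term, and $f'(t)$ is the sum of the $m$ partial derivatives at $(t,\dots,t)$.

Condition on all rows except row $i$. Let $V$ be their span and let $d=\codim V\geq1$. Then $\kappa=d$ if $i\in R$, and $\kappa=d-1$ otherwise. Hence
$$
\binom\kappa k=\binom{d-1}{k}+\frac kd\binom dk\mathbf 1_{\{i\in R\}}.
$$
The conditional probability that $i\in R$ is $p_W(t_i)$, where $W=\{y:(s_{ij}y_j)_j\in V\}$ has codimension $d$. By Lemma \ref{lem:walk}(1),
$$
\frac{\partial}{\partial t_i}\E\binom\kappa k
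=\E\left[\frac kd\binom dk p_W'(t_i)\right]
\leq-\frac k2\,\E\left[\binom dk p_W(t_i)\right]
=-\frac k2\,\E\left[\binom\kappa k\mathbf 1_{\{i\in R\}}\right].
$$
Now sum over $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:iid}]
Choose $\gamma\in(0,\frac14]$ with $h(\gamma)\leq\alpha/4$, and let $t\in[2\alpha,4\alpha]$. We first bound the contribution to $f(t)$ of the event $|R|\leq\gamma m$.

Every linear relation among the rows is supported on $R$. So if $S\subset R$ indexes a basis for the span of the rows in $R$, then $|R\setminus S|=\kappa$. When $|R|\leq\gamma m$, there are consequently at least $\binom\kappa k$ pairs of disjoint sets $S,I\subset[m]$ such that $|S|\leq\gamma m$, $|I|=k$, and the rows in $I$ lie in the span of the rows in $S$. By Corollary \ref{cor:odlyzko}, a fixed pair has the last property with probability at most $e^{-\alpha km/2}$. Thus
$$
\E\left[\binom\kappa k\mathbf 1_{\{|R|\leq\gamma m\}}\right]\leq e^{h(\gamma)m}m^ke^{-\alpha km/2}\leq m^ke^{-\alpha km/4}=:\lambda.
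$$
Lemma \ref{lem:ode} now gives
$$
f'(t)\leq-\frac{\gamma km}{2}\,(f(t)-\lambda)\qquad(2\alpha\leq t\leq4\alpha),
$$
so $e^{\gamma kmt/2}(f(t)-\lambda)$ is non-increasing on this interval. Since $f(2\alpha)\leq m^k$, we conclude that
$$
\PP(\corank H(4\alpha)\geq k)\leq f(4\alpha)\leq\lambda+m^ke^{-\alpha\gamma km}\leq2m^ke^{-\alpha\gamma km}.
$$
The proposition follows with $c_1=\alpha\gamma/2$.
\end{proof}

\section{Ruling out thick column spaces}\label{sec:thick}

Choose $\eta\in(0,\frac1{10}]$ with $h(2\eta)\leq c_1/48$, and put $\varepsilon=\min(\alpha\eta/4,\,c_1/100)$. Call a probability measure $\sigma$ on $\R^{n+1}$ \emph{spread} if it has finite support and
\begin{equation}\label{eq:spread}
\sigma(W)\leq e^{-\alpha\eta n/2}\quad\text{for every subspace $W$ with }\dim W\leq(1-\eta)n.
\end{equation}
We show that the column space of a symmetric matrix rarely has large mass under such a measure. The extra row $w^T$ below is needed only for the corank one case of the theorems.

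\begin{proposition}\label{prop:thick}
Let $n$ be sufficiently large, let $B\in\Sym_n$, and let $\sigma$ be spread. Fix $w\in\R^n$ and an integer $k$ such that either $w=0$ and $k\geq1$, or $w\neq0$ and $k=0$. Set
$$
C=\begin{bmatrix}B\\w^T\end{bmatrix},\qquad U=\Col C\subset\R^{n+1}.
$$
Then
\begin{equation}\label{eq:thick}
\PP\bigl(\corank B=k,\ \sigma(U)\geq e^{-\varepsilon n}\bigr)\leq e^{-\varepsilon(k+1)n}.
\end{equation}
\end{proposition}

The proof is a union bound over subspaces of the following kind. Put $\delta=e^{-2\varepsilon n}$.

\begin{definition}
Let $F\subset V$ be subspaces of $\R^{n+1}$. We call $V$ \emph{robust over} $F$ if $\sigma(V\setminus W)\geq\delta$ for every subspace $W$ with $F\subset W\subsetneq V$.
\end{definition}

\begin{lemma}\label{lem:robust}
\leavevmode
\begin{enumerate}
\item Given subspaces $F\subset T$ and an integer $u\geq0$, at most $\delta^{-u}$ subspaces $V\supset T$ of dimension $\dim T+u$ are robust over $F$.
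\item Every subspace $V$ contains a subspace $V_0$ with $\sigma(V_0)\geq\sigma(V)-\delta\dim V$, such that $V$ is robust over every $F$ satisfying $V_0+F=V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Adjoin $u$ independent samples from $\sigma$ to $T$, one at a time. If $V$ is robust over $F$ and the current span is a proper subspace of $V$, the next sample enlarges the span within $V$ with probability at least $\delta$. Hence each $V$ being counted is the final span with probability at least $\delta^u$. These events are disjoint.

(2) Let $V_0$ maximize $\sigma(V_0)-\delta\dim V_0$ among subspaces of $V$; this quantity takes finitely many values. Comparison with $V$ gives the lower bound on $\sigma(V_0)$. If $V_0+F=V$ and $F\subset W\subsetneq V$, then $V_0\cap W$ is a proper subspace of $V_0$. By maximality,
\[
\sigma(V\setminus W)\geq\sigma(V_0)-\sigma(V_0\cap W)\geq\delta.\qedhere
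\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:thick}]
For $S\subset[n]$, let $F_S$ be the span of the columns of $C$ indexed by $S$. Let $\mathcal E_S$ be the event that $\corank B=k$, the matrix $B_{S\times S}$ is invertible, and $U$ is robust over $F_S$. Under either hypothesis on $(w,k)$, the equality $\corank B=k$ implies that $\ker C=\ker B$ and $\dim U=n-k$.

\smallskip
\emph{Step 1: the event in \eqref{eq:thick} implies $\mathcal E_S$ for some $S$ with $|S|\leq2\eta n$.}
Take $U_0\subset U$ as in Lemma \ref{lem:robust}(2). Then
$$
\sigma(U_0)\geq e^{-\varepsilon n}-ne^{-2\varepsilon n}>e^{-2\varepsilon n}\geq e^{-\alpha\eta n/2},
$$
so $\dim U_0>(1-\eta)n$ by \eqref{eq:spread}. Hence $U_0+F_I=U$ for a set $I$ indexing at most $\eta n$ linearly independent columns of $C$. Since $\ker C=\ker B$, the same columns of $B$ are independent. Lemma \ref{lem:minor}(2) extends $I$ to a set $S$ with $|S|\leq2\eta n$ and $B_{S\times S}$ invertible. We still have $U_0+F_S=U$, so $\mathcal E_S$ holds.

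\smallskip
From now on fix $S$ with $|S|\leq2\eta n$. Fix also disjoint sets $P,Q\subset[n]\setminus S$, each of size $m=\lfloor(n-|S|)/2\rfloor\geq n/3$. Note that $|S|+2m\geq n-1$.

\smallskip
\emph{Step 2: the case $\R^{P\cup Q}\not\subset U$.}
Condition on all entries of $B$ outside the blocks $P\times Q$ and $Q\times P$. This determines $F_S$ and $B_{S\times S}$, and we may assume that the latter is invertible. Let $\mathcal V$ be the family of subspaces of dimension $n-k$ that are robust over $F_S$ and do not contain $\R^{P\cup Q}$. It is finite by Lemma \ref{lem:robust}(1). We must bound the conditional probability that $U\in\mathcal V$.

For $y\in\R^{P\times Q}$, let $M(y)$ be the $(n+1)\times n$ matrix with $s_{ij}y_{ij}$ in positions $(i,j)$ and $(j,i)$ for each $(i,j)\in P\times Q$, and zeros elsewhere. Then $C=C_0+M(b)$, where $C_0$ is fixed by the conditioning and $b=(b_{ij})_{(i,j)\in P\times Q}$. Take an independent array $\xi=\xi(4\alpha)$ indexed by $P\times Q$, and define
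$$
T=F_S+\Col M(\xi).
$$
For $V\in\mathcal V$, the set $\{y:\Col(C_0+M(y))\subset V\}$ is either empty or a translate of the subspace $\{y:\Col M(y)\subset V\}$. Lemma \ref{lem:walk}(2) therefore gives
$$
\PP(U=V)\leq\PP(\Col M(\xi)\subset V)=\PP(T\subset V).
$$
Summing over $V$, we get
\begin{equation}\label{eq:union}
\PP(U\in\mathcal V)\leq\E\,\bigl|\{V\in\mathcal V:V\supset T\}\bigr|.
\end{equation}

Let $\kappa$ be the corank of the $m\times m$ matrix $(s_{ij}\xi_{ij})_{(i,j)\in P\times Q}$. The space $F_S$ projects isomorphically onto $\R^S$, whereas $\Col M(\xi)$ is a subspace of $\R^{P\cup Q}$ of dimension $2(m-\kappa)$. Thus
$$
\dim T=|S|+2(m-\kappa)\geq n-1-2\kappa.
$$
Suppose that some $V\in\mathcal V$ contains $T$. Then $\kappa\geq1$, because $\R^{P\cup Q}\not\subset V$, and
$$
0\leq\dim V-\dim T\leq2\kappa+1-k\leq3\kappa.
$$
In particular $k+1\leq2\kappa+2\leq4\kappa$. By \eqref{eq:union}, Lemma \ref{lem:robust}(1) and Proposition \ref{prop:iid},
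$$
\PP(U\in\mathcal V)\leq\sum_{j\geq(k+1)/4}\delta^{-3j}e^{-c_1jm}
\leq\sum_{j\geq(k+1)/4}e^{-c_1jn/6}\leq2e^{-c_1(k+1)n/24}.
$$

\smallskip
\emph{Step 3: the case $\R^{P\cup Q}\subset U$.}
Here we do not condition. On $\mathcal E_S$ this inclusion forces $\dim U\geq|S|+2m\geq n-1$, so $k\leq1$. Under either hypothesis on $(w,k)$ there is $x\neq0$ with $Bx=w$. The vector $(x,-1)$ is orthogonal to $U$, so $x$ is supported on $D=[n]\setminus(P\cup Q)$, a set of size at most $n/4$. Hence some column of $B_{(P\cup Q)\times D}$ lies in the span of its other columns and the restriction of $w$ to $P\cup Q$. This submatrix has independent entries. By Corollary \ref{cor:odlyzko}, the probability of this case is at most
$$
|D|\,e^{-\alpha(n-2|D|)}\leq ne^{-\alpha n/2}\leq e^{-c_1(k+1)n/24}.
$$

\smallskip
Steps 2 and 3 give $\PP(\mathcal E_S)\leq3e^{-c_1(k+1)n/24}$. There are at most $e^{h(2\eta)n}\leq e^{c_1n/48}$ choices of $S$, so the probability in \eqref{eq:thick} is at most $3e^{-c_1(k+1)n/48}\leq e^{-\varepsilon(k+1)n}$.
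\end{proof}

\section{The rank of random symmetric matrices and random graphs}\label{sec:rank}

It remains to apply Proposition \ref{prop:thick} to a principal submatrix. For corank one we use the decoupling argument of \cite{CTV}, with an unbalanced partition as in \cite{FJ,LYY}.

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Fact \ref{fact:twopoint} we may assume that $A\in\Sym_n$. We show that, for sufficiently large $n$,
\begin{equation}\label{eq:exact}
\PP(\corank A=k)\leq e^{-\varepsilon kn/12}\quad\text{for all }1\leq k\leq n.
\end{equation}
Summing a geometric series then gives the theorem with $c=\varepsilon/13$.

Put $l=\max(1,\lfloor k/2\rfloor)\geq k/3$ and $N=n-l\geq n/2$. If $\corank A=k$, then $A$ has an invertible principal submatrix of size $n-k$ by Lemma \ref{lem:minor}(1). Any principal submatrix $B$ of size $N$ containing it has rank $n-k$. There are at most $n^l$ possible index sets for $B$. Fix one, reorder the indices so that
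$$
A=\begin{bmatrix}B&X\\X^T&G\end{bmatrix},
$$
and let $\mathcal A$ be the event $\Rank A=\Rank B=n-k$. The blocks $B\in\Sym_N$ and $X$ are independent. We shall use Proposition \ref{prop:thick} with $N$ in place of $n$.

\smallskip
\emph{The case $k\geq2$.} Take $w=0$, so that $U=\Col B\times\{0\}$. Let $X_1,\dots,X_l$ be the columns of $X$, and let $\sigma_j$ be the law of $(X_j,0)$. Each $\sigma_j$ is spread by Corollary \ref{cor:odlyzko}. On $\mathcal A$ we have $\corank B=k-l\geq l$, and $(X_j,0)\in U$ for all $j$. Given $B$, the latter event has probability $\prod_j\sigma_j(U)$. Distinguishing whether some $\sigma_j(U)$ is at least $e^{-\varepsilon N}$, we obtain
$$
\PP(\mathcal A)\leq l\,e^{-\varepsilon(k-l+1)N}+e^{-\varepsilon lN}\leq2^le^{-\varepsilon ln/2}.
$$
Hence $\PP(\corank A=k)\leq(2n)^le^{-\varepsilon ln/2}\leq e^{-\varepsilon ln/4}$, which gives \eqref{eq:exact}.

\smallskip
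\emph{The case $k=1$.} Now $X$ is a vector, $G$ is a constant, and $\mathcal A$ is the event that $B$ is invertible and $X^TB^{-1}X=G$. Write $X=Y+Z$, where $Z$ is supported on the last $r=\lfloor\eta N/2\rfloor$ coordinates and $Y$ on the others. Take independent copies $Y',Z'$, and put $v=Y-Y'$ and $w=Z-Z'$.

Fix an invertible $B$. By two applications of the Cauchy--Schwarz inequality, with probability at least $\PP(\mathcal A\mid B)^4$ the equation $x^TB^{-1}x=G$ holds at all four points $Y+Z$, $Y'+Z$, $Y'+Z'$, $Y+Z'$. The alternating sum of these equations is $2w^TB^{-1}v=0$. This says that $(v,0)=CB^{-1}v$ lies in $U$, where $C$ and $U$ are formed from $B$ and $w$ as in Proposition \ref{prop:thick}. By Jensen's inequality,
$$
\PP(\mathcal A)^4\leq\PP\bigl(\corank B=0,\ (v,0)\in U\bigr)=\E\bigl[\sigma(U)\mathbf 1_{\{\corank B=0\}}\bigr],
$$
where $\sigma$ is the law of $(v,0)$ and we used that $v$, $w$ and $B$ are independent.

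The measure $\sigma$ is spread. Indeed, if $\dim W\leq(1-\eta)N$, then the projection of $W$ to the first $N-r$ coordinates has codimension at least $\eta N/2$ in $\R^{N-r}$, and Corollary \ref{cor:odlyzko} applies once we condition on $Y'$. The same corollary gives $\PP(w=0)\leq e^{-\alpha r}\leq e^{-\varepsilon N}$. For each fixed $w\neq0$, Proposition \ref{prop:thick} bounds the expectation over $B$ by $2e^{-\varepsilon N}$. Therefore
\[
\PP(\corank A=1)\leq n\,(3e^{-\varepsilon N})^{1/4}\leq e^{-\varepsilon n/12}.\qedhere
\]
\end{proof}

The adjacency matrix of $G(n,p)$ satisfies the hypotheses of Theorem \ref{thm:general} with $\beta=\max(p,1-p)$. For Theorem \ref{thm:main}, only small $n$ remains.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\zeta$ is not constant, its atoms have mass at most some $\beta\in(0,1)$, and Theorem \ref{thm:general} covers $n\geq n_0$. Let $A_j$ be the leading $j\times j$ submatrix of $A$. Then $\det A_j$ is an affine function of $a_{jj}$ with slope $\det A_{j-1}$, so by induction $\PP(\det A\neq0)\geq(1-\beta)^n$. For $n<n_0$ the probability in \eqref{eq:main} is thus at most $1-(1-\beta)^{n_0}$. After decreasing $c$, this is at most $e^{-cn_0^2}\leq e^{-ckn}$.
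\end{proof}

\section{Proof of the technical lemma}\label{sec:technical}

Part (1) of Lemma \ref{lem:walk} uses the integration by parts familiar from the equipartition identity for Gibbs measures. Part (2) is the standard Fourier comparison, as in \cite{KKS,TV}.

\begin{proof}[Proof of Lemma \ref{lem:walk}]
Let $L\subset\R^N$ be the orthogonal complement of $V\cap\Z^N$. Then $\dim L\geq k$, and $L$ has a basis of integer vectors. Hence $\T=L/(L\cap2\pi\Z^N)$ is a compact flat torus, which we equip with normalized Haar measure. For $x\in\Z^N$, the character $\theta\mapsto e^{i\langle\theta,x\rangle}$ of $\T$ is trivial exactly when $x\in L^\perp=\operatorname{span}(V\cap\Z^N)$, that is, when $x\in V$. So
\begin{equation}\label{eq:characters}
\mathbf 1_{\{x\in V\}}=\int_\T e^{i\langle\theta,x\rangle}\,d\theta\qquad(x\in\Z^N).
\end{equation}
Taking $x=\xi(t)$ and averaging gives
$$
p_V(t)=\int_\T e^{-t\Psi(\theta)}\,d\theta,\qquad\text{where}\quad\Psi(\theta)=\sum_{j=1}^N(1-\cos\theta_j).
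$$

(1) Let $\Pi$ be the orthogonal projection of $\R^N$ onto $L$. Its diagonal entries lie in $[0,1]$ and sum to $\dim L$. The gradient of $\Psi$ on $\T$ is $\Pi(\sin\theta_1,\dots,\sin\theta_N)^T$. The gradient and the Laplacian on $\T$ therefore satisfy
$$
\|\nabla\Psi\|_2^2\leq\sum_{j=1}^N\sin^2\theta_j\leq2\Psi,\qquad
\Delta\Psi=\sum_{j=1}^N\Pi_{jj}\cos\theta_j\geq k-\Psi.
$$
Since $\T$ has no boundary, integration by parts yields
$$
\int_\T(k-\Psi)e^{-t\Psi}\leq\int_\T(\Delta\Psi)e^{-t\Psi}=t\int_\T\|\nabla\Psi\|_2^2\,e^{-t\Psi}\leq2t\int_\T\Psi e^{-t\Psi}.
$$
As $\int_\T\Psi e^{-t\Psi}=-p_V'(t)$, this reads
$$
p_V'(t)\leq-\frac{k}{1+2t}\,p_V(t),
$$
which implies (1).

(2) We may assume that $y+V$ contains an integer point, and then that $y\in\Z^N$. For each $j$,
$$
|\E e^{i\theta_jb_j}|^2=1-2\operatorname{Var}(b_j)(1-\cos\theta_j)\leq e^{-8\alpha(1-\cos\theta_j)}.
$$
Applying \eqref{eq:characters} to $x=b-y$, we find
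\[
\PP(b\in y+V)\leq\int_\T\prod_{j=1}^N|\E e^{i\theta_jb_j}|\,d\theta\leq\int_\T e^{-4\alpha\Psi(\theta)}\,d\theta=p_V(4\alpha).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGKW} M.~Aizenman, F.~Germinet, A.~Klein and S.~Warzel, \emph{On Bernoulli decompositions for random variables, concentration bounds, and spectral localization}, Probab. Theory Related Fields \textbf{143} (2009), 219--238.

\bibitem{CJMSleast} M.~Campos, M.~Jenssen, M.~Michelen and J.~Sahasrabudhe, \emph{The least singular value of a random symmetric matrix}, Forum Math. Pi \textbf{12} (2024), e3.

\bibitem{CJMS} M.~Campos, M.~Jenssen, M.~Michelen and J.~Sahasrabudhe, \emph{The singularity probability of a random symmetric matrix is exponentially small}, J. Amer. Math. Soc. \textbf{38} (2025), 179--224.

\bibitem{CTV} K.~P.~Costello, T.~Tao and V.~Vu, \emph{Random symmetric matrices are almost surely nonsingular}, Duke Math. J. \textbf{135} (2006), 395--413.

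\bibitem{FJ} A.~Ferber and V.~Jain, \emph{Singularity of random symmetric matrices---a combinatorial approach to improved bounds}, Forum Math. Sigma \textbf{7} (2019), e22.

\bibitem{Halasz} G.~Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. \textbf{8} (1977), 197--211.

\bibitem{Han} Y.~Han, \emph{On the rank of a random symmetric matrix in the large deviation regime}, arXiv:2506.01155 (2025).

\bibitem{HKS} Z.~Hunter, M.~Kwan and L.~Sauermann, \emph{Exponential anticoncentration of the permanent}, preprint (2025).

\bibitem{HKSS} Z.~Hunter, M.~Kwan, L.~Sauermann and M.~Sawhney, \emph{On random matrices with large corank}, arXiv:2510.12933 (2025).

\bibitem{KKS} J.~Kahn, J.~Koml\'os and E.~Szemer\'edi, \emph{On the probability that a random $\pm1$-matrix is singular}, J. Amer. Math. Soc. \textbf{8} (1995), 223--240.

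\bibitem{LYY} H.~Liang, K.~Yu and T.~Yu, \emph{Exponential singularity and rank bounds for random symmetric matrices}, arXiv:2610.39424 (2026).

\bibitem{Odlyzko} A.~M.~Odlyzko, \emph{On subspaces spanned by random selections of $\pm1$ vectors}, J. Combin. Theory Ser. A \textbf{47} (1988), 124--133.

\bibitem{OpenAI} OpenAI, \emph{The sharp exponential rate of singularity for symmetric Bernoulli matrices}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{Polavarapu} A.~R.~Polavarapu, \emph{Exponential rank bounds for random matrices}, arXiv:2606.25204 (2026).

\bibitem{Rudelson} M.~Rudelson, \emph{A large deviation inequality for the rank of a random matrix}, Ann. Probab. \textbf{52} (2024), 1992--2018.

\bibitem{TV} T.~Tao and V.~Vu, \emph{On random $\pm1$ matrices: singularity and determinant}, Random Structures Algorithms \textbf{28} (2006), 1--23.

\end{thebibliography}

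\end{document}
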